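\documentclass[10pt,a4paper]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fol}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\oac}{\overline{\mathrm{ac}}}
\newcommand{\uac}{\underline{\mathrm{ac}}}
\newcommand{\udim}{\overline{\dim}_{\mathrm B}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ssq}{\subseteq}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}

\title{Short proofs on amorphic complexity of group actions and model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

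\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main results of Fuhrmann, Gr\"oger, J\"ager and
Kwietniak on amorphic complexity of amenable group actions. Their theorems on
finiteness of separation numbers and on independence of the F{\o}lner sequence are
obtained in full, and a unimodularity assumption is removed. Their bound for regular
model sets is false in the generality in which it was stated, as Drewlo has shown.
We prove a corrected bound for all internal groups by elementary counting. It gives
the original inequality in every case in which the original argument is valid, and
in particular for Euclidean internal spaces.
\end{abstract}

\section{Introduction}

Amorphic complexity is a conjugacy invariant that distinguishes between dynamical
systems of zero entropy. It was defined for single maps in \cite{FGJ}. Fuhrmann,
Gr\"oger, J\"ager and Kwietniak \cite{FGJK} extended it to amenable groups and
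applied it to mathematical quasicrystals. Their paper has three main theorems,
leading up to an estimate for model sets. In this note we give direct proofs of the
first two and of a corrected form of the third. No result of \cite{FGJK} is used.

We begin with the terminology. Throughout, $G$ is a locally compact $\sigma$-compact
amenable group with left Haar measure $m$, and a \emph{system} $(X,G)$ is a jointly
continuous action on a compact metric space $(X,d)$. A \emph{F{\o}lner sequence}
$\Fol=(F_n)$ consists of compact sets of positive measure with
$m(KF_n\triangle F_n)/m(F_n)\to0$ for all non-empty compact $K\ssq G$. Put
\[
 \ad_\Fol(E)=\varlimsup_{n\to\infty}\frac{m(E\cap F_n)}{m(F_n)},\qquad
 \Delta(\delta,x,y)=\{t\in G\mid d(tx,ty)\ge\delta\}.
\]
A subset of $X$ is \emph{$(\delta,\nu)$-separated} if
$\ad_\Fol(\Delta(\delta,x,y))\ge\nu$ for all its distinct elements $x,y$. The
supremum of the cardinalities of such sets is $\Sep_\Fol(X,G,\delta,\nu)$. The system
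has \emph{finite separation numbers} if this is finite for all $\delta,\nu>0$, and
\emph{infinite separation numbers} otherwise. Its \emph{upper amorphic complexity} is
\[
 \oac_\Fol(X,G)=\sup_{\delta>0}\,\varlimsup_{\nu\to0}
 \frac{\log\Sep_\Fol(X,G,\delta,\nu)}{-\log\nu},
\]
and $\uac_\Fol(X,G)$ is defined with the lower limit.

The first result is \cite[Theorem~1.1]{FGJK}, where part (ii) is stated for
unimodular groups only. The notions involved are recalled in
Section~\ref{sec:finite}.

\begin{theorem}\label{thm:A}
Let $(X,G)$ be a system.
\begin{enumerate}
\item[(i)] Suppose that $(X,G)$ has a weakly mixing measure which is not a point
mass, or that $G$ has a uniform lattice and $(X,G)$ has positive topological entropy.
Then the separation numbers are infinite for every F{\o}lner sequence.
\item[(ii)] If $(X,G)$ is minimal, then it is mean equicontinuous if and only if its
separation numbers are finite for every F{\o}lner sequence.
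\end{enumerate}
\end{theorem}

The proof rests on the fact that finite separation numbers let us cover $X$ by
finitely many small balls of the Besicovitch pseudometric. One of these balls is then
large in measure, one is large in category, and naming the ball which contains a
point costs only a bounded amount of information. This replaces Lindenstrauss'
pointwise ergodic theorem, combinatorial independence and the structure theory of
\cite{FGL}, on which \cite{FGJK} relies. We use the mean ergodic theorem, Baire's
theorem and the variational principle instead.

The second result is \cite[Theorem~1.2]{FGJK}. It follows from a single inequality,
proved in a few lines in Section~\ref{sec:indep}.

\begin{theorem}\label{thm:B}
Suppose every orbit closure in $(X^2,G)$ is uniquely ergodic. Then neither the
finiteness of the separation numbers nor the values $\oac_\Fol(X,G)$ and
$\uac_\Fol(X,G)$ depend on $\Fol$.
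\end{theorem}

We now turn to model sets; definitions are given in Section~\ref{sec:model}. Let
$(G,H,\cL)$ be a cut and project scheme of second countable abelian groups, let
$W\ssq H$ be a regular window, and let $\Omega$ be the hull of the model set
$\oplam(W)$. For irredundant $W$ and $\udim(H)<\infty$, it is asserted in
\cite[Theorem~1.3]{FGJK} that
\begin{equation}\label{eq:printed}
 \oac_\Fol(\Omega,G)\le\frac{\udim(H)}{\udim(H)-\udim(\partial W)} .
\end{equation}
\emph{In this generality the assertion is false}, so we cannot prove it as stated.
Drewlo \cite[Proposition~6.4]{Dre} found a counterexample with $H$ an odometer, and
we verify an explicit one in Section~\ref{sec:counter}. We prove the following
instead. Here $|h|$ is the distance from $h$ to $0$.

\begin{theorem}\label{thm:C}
Let $W$ be a regular window, irredundant or not, and let $\udim(H)<\infty$. The
following holds for every F{\o}lner sequence $\Fol$.
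\begin{enumerate}
\item[(i)] If $\alpha>0$ and $m_H(W\triangle(W+h))=O(|h|^\alpha)$ as $h\to0$, then
$\oac_\Fol(\Omega,G)\le\udim(H)/\alpha$.
\item[(ii)] Suppose that small balls in $H$ are connected and that the upper limit
defining $\udim(H)$ is a limit, as is the case for $H=\R^k$. Then \eqref{eq:printed}
holds whenever its denominator is positive.
\end{enumerate}
\end{theorem}

Part (i) makes no further assumption on $H$, and it contains all that the argument in
\cite{FGJK} establishes (Remark~\ref{rem:scope}). From that argument we keep the idea
of bounding separation frequencies by the measure of $W\triangle(W+h)$. There, this
is carried out by means of mean equicontinuity of the hull, Theorem~\ref{thm:B}, van
Hove sequences, the torus parametrization, the density formula, unique ergodicity of
the torus and spanning sets. We need none of these: two elementary lemmas and the
pigeonhole principle suffice. Section~\ref{sec:model} can be read on its own.

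We leave open for exactly which metric groups $H$ the inequality \eqref{eq:printed}
holds for all regular windows.

\section{Basic properties of separation numbers}\label{sec:basic}

For compact $F\ssq G$ of positive measure and a F{\o}lner sequence $\Fol$, let
\[
 d_F(x,y)=\frac1{m(F)}\int_F d(tx,ty)\,dm(t),\qquad
 D_\Fol(x,y)=\varlimsup_{n\to\infty}d_{F_n}(x,y).
\]
Each $d_F$ is a continuous pseudometric, so the \emph{Besicovitch pseudometric}
$D_\Fol$ is Borel. The following standard observation is also behind
\cite[Section~3.1]{FGJK}.

\begin{lemma}\label{lem:tb}
The separation numbers with respect to $\Fol$ are finite if and only if, for each
$\eps>0$, finitely many open $D_\Fol$-balls of radius $\eps$ cover $X$.
\end{lemma}
\begin{proof}
Rescale $d$ so that $d\le1$. Then
\[
 \delta\cdot\ad_\Fol(\Delta(\delta,x,y))\le D_\Fol(x,y)
 \le\delta+\ad_\Fol(\Delta(\delta,x,y)).
\]
Hence an open ball of radius $\delta\nu/2$ contains at most one point of a
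$(\delta,\nu)$-separated set, and the open balls of radius $\eps$ around a maximal
$(\eps/2,\eps/2)$-separated set cover $X$.
\end{proof}

We also note that the F{\o}lner condition is equivalent to
\begin{equation}\label{eq:folner}
 m(KF_n)/m(F_n)\to1\quad\text{for all compact }K\ni e .
\end{equation}
Indeed, for non-empty compact $K$, both $F_n$ and $KF_n$ are subsets of
$(K\cup\{e\})F_n$ of measure at least $m(F_n)$.

\section{Finite and infinite separation numbers}\label{sec:finite}

This section proves Theorem~\ref{thm:A}.

\subsection{Mean equicontinuity}

A system is \emph{mean equicontinuous} if the pseudometric $D=\sup_\Fol D_\Fol$ is
continuous, where the supremum runs over all F{\o}lner sequences. Right translation
multiplies $m$ by a constant. Thus $(F_ng)$ is F{\o}lner whenever $(F_n)$ is, and
$d_F(gx,gy)=d_{Fg}(x,y)$. It follows that $D$ is $G$-invariant.

As in \cite{LTY,FGJK}, we use Baire's theorem. The difference is that we adapt the
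F{\o}lner sequence to the system, so no two-sided sequence is needed.

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
If $D$ is continuous, the separation numbers are finite by compactness, the bound
$D_\Fol\le D$ and Lemma~\ref{lem:tb}.

Suppose $D$ is not continuous. Then for some $\eta>0$ there are arbitrarily close
pairs $x,y$ with $D(x,y)>\eta$. Every non-empty open set $U$ contains a pair with
$D(x,y)>\eta$: by minimality its translates cover $X$, this cover has a Lebesgue
number, and $D$ is invariant.

Let $(U_n)$ list each member of a countable base of non-empty open sets infinitely
often. Let $(K_n)$ be increasing compact neighbourhoods of $e$ whose interiors cover
$G$. By the definition of $D$, we can choose $x_n,y_n\in U_n$ and a compact set $F_n$
of positive measure with
\[
 d_{F_n}(x_n,y_n)>\eta\qquad\text{and}\qquad m(K_nF_n)\le(1+1/n)\,m(F_n).
\]
By \eqref{eq:folner}, $\Fol=(F_n)$ is a F{\o}lner sequence. If its separation numbers
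were finite, Lemma~\ref{lem:tb} would give a finite set $S$ such that the closed sets
\[
 \{x\in X\mid d_{F_n}(x,s)\le\eta/2\text{ for all }n\ge k\}\qquad(s\in S,\ k\in\N)
\]
cover $X$. By Baire's theorem one of them has an interior point, so it contains $U_n$
for some $n\ge k$. This gives $d_{F_n}(x_n,y_n)\le\eta$, a contradiction.
\end{proof}

\subsection{Weak mixing and positive entropy}

An invariant probability measure $\mu$ is \emph{weakly mixing} if its product with
every ergodic measure of every system is ergodic. In particular, $\mu\times\mu$ is
then ergodic. The mean ergodic theorem \cite[Chapter~8]{EW} says that, for an ergodic
measure, the averages of an $L^2$-function along any F{\o}lner sequence converge in
$L^2$ to its integral.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) for weak mixing]
As $\mu$ is not a point mass, the mean $c$ of the metric $d$ with respect to
$\mu\times\mu$ is positive. We have $d_{F_n}\to c$ in $L^2(\mu\times\mu)$, hence
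almost everywhere along a subsequence. So $D_\Fol\ge c$ almost everywhere. If $B$ is
an open $D_\Fol$-ball of radius $c/2$, then $D_\Fol<c$ on $B\times B$, and therefore
$\mu(B)=0$. Finitely many such balls cannot cover $X$, and Lemma~\ref{lem:tb}
applies.
\end{proof}

For entropy, $G$ is understood to be non-compact, as usual. Let $s(F,\delta)$ be the
largest size of a set in which any two distinct points satisfy $d(tx,ty)\ge\delta$
for some $t\in F$. Positive topological entropy means that
$\varlimsup_n\log s(F_n,\delta)/m(F_n)>0$ for some $\delta>0$ and some F{\o}lner
sequence. (One may insist on a van Hove sequence, as in \cite{Hau}; the proof covers
both conventions.) A \emph{uniform lattice} is a discrete subgroup $\cL$ with
$G=\bigsqcup_{\lambda\in\cL}C\lambda$ for a relatively compact measurable set $C$.
Groups with a lattice are unimodular.

We use the variational principle \cite[Chapter~9]{KL} in the following form. If an
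action of a countably infinite discrete amenable group has positive topological
entropy, then there are an invariant probability measure $\mu$ and a Borel set $A$
such that, along every F{\o}lner sequence, the variables $\xi_t(x)=\mathbf 1_A(tx)$
satisfy
\begin{equation}\label{eq:vp}
 h=\lim_{n\to\infty}\frac{H_\mu\big((\xi_t)_{t\in F_n}\big)}{\#F_n}>0 .
\end{equation}
Here $H_\mu$ is Shannon entropy. Two-set partitions suffice by subadditivity.

The first step below is the easy half of the comparisons with a lattice in
\cite{FGJK,Hau}. The second is the usual argument behind Fano's inequality; see
\cite{YZZ} for related results on bounded complexity.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) for positive entropy]
Suppose the entropy is positive and the separation numbers are finite for some
F{\o}lner sequence.

\emph{Passing to the lattice.} Given a F{\o}lner sequence $\Fol$ in $G$, put
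$E_n=\cL\cap C^{-1}F_n$. For finite $Q\ssq\cL$ containing $e$,
\[
 F_n\ssq CE_n\ssq CQE_n\ssq CQC^{-1}F_n .
\]
By \eqref{eq:folner}, the measures of these sets are asymptotically equal. Also
$m(CE)=m(C)\,\#E$ for finite $E\ssq\cL$. Hence $\mathcal E=(E_n)$ is a F{\o}lner
sequence in $\cL$, and $\ad_\Fol(CE)=\ad_{\mathcal E}(E)$ for all $E\ssq\cL$. Given
$\delta>0$, compactness yields $\delta'>0$ such that $d(x,y)\ge\delta$ implies
$d(cx,cy)\ge\delta'$ for all $c\in C\cup C^{-1}$. Therefore
\[
 \Sep_{\mathcal E}(X,\cL,\delta,\nu)\le\Sep_\Fol(X,G,\delta',\nu)
 \qquad\text{and}\qquad s(F_n,\delta)\le s(E_n,\delta').
\]
So both of our assumptions pass to $\cL$, and we may take $G$ to be countably
infinite and discrete.

\emph{The discrete case.} Let $\Fol$ have finite separation numbers, take $\mu$ and
$A$ as in \eqref{eq:vp}, and fix $\eta\in(0,1/8)$. Choose $f\colon X\to[0,1]$, with
Lipschitz constant $\ell>0$, such that $\int|f-\mathbf 1_A|\,d\mu<\eta$. By
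Lemma~\ref{lem:tb}, there is a Borel map $\sigma$ from $X$ to a finite set $S\ssq X$
with $D_\Fol(x,\sigma(x))<\eta/\ell$ for all $x$.

We guess $\xi_t(x)$ by rounding $f(t\sigma(x))$ to $0$ or $1$. The guess is wrong
with probability
\[
 p_t\le2\int|\mathbf 1_A(tx)-f(t\sigma(x))|\,d\mu(x)
 \le2\eta+2\ell\int d(tx,t\sigma(x))\,d\mu(x).
\]
By Fatou's lemma, the average $\bar p_n$ of $p_t$ over $t\in F_n$ satisfies
$\varlimsup\bar p_n\le4\eta$. The variables $\xi_t$ are determined by $\sigma$ and
the indicators of the wrong guesses. With the concave function
$\phi(p)=-p\log p-(1-p)\log(1-p)$, we obtain
\[
 H_\mu\big((\xi_t)_{t\in F_n}\big)\le\log\#S+\sum_{t\in F_n}\phi(p_t)
 \le\log\#S+\#F_n\cdot\phi(\bar p_n).
\]
Since $\#F_n\to\infty$, we get $h\le\phi(4\eta)$. Letting $\eta\to0$ contradicts
\eqref{eq:vp}.
\end{proof}

\section{Changing the F{\o}lner sequence}\label{sec:indep}

As in \cite{FGJK}, we approximate an indicator by a continuous function. By allowing
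$\delta$ to decrease, we avoid the analysis of exceptional parameters which takes up
most of the proof there.

\begin{proposition}\label{prop:compare}
Suppose every orbit closure in $(X^2,G)$ is uniquely ergodic. For all F{\o}lner
sequences $\Fol,\Fol'$, all $0<\delta'<\delta$ and all $\nu>0$,
\[
 \Sep_\Fol(X,G,\delta,\nu)\le\Sep_{\Fol'}(X,G,\delta',\nu).
\]
\end{proposition}
\begin{proof}
Take a continuous function $f$ on $X^2$ with
$\mathbf 1_{\{d\ge\delta\}}\le f\le\mathbf 1_{\{d\ge\delta'\}}$. Given $x,y$, let
$\mu$ be the invariant measure on the orbit closure of $(x,y)$. The empirical
measures of $(x,y)$ along any F{\o}lner sequence converge to $\mu$, because their
limit points are invariant. Hence
\[
 \ad_\Fol(\Delta(\delta,x,y))\le\int f\,d\mu\le\ad_{\Fol'}(\Delta(\delta',x,y)).
 \qedhere
\]
\end{proof}

Theorem~\ref{thm:B} follows at once, since its assertions involve all $\delta>0$ and
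the roles of $\Fol$ and $\Fol'$ can be exchanged.

\begin{remark}
The refinement in \cite[Theorem~4.3]{FGJK} follows as well. Put
$\nu_k^\Fol(\delta)=\sup\{\nu\mid\Sep_\Fol(X,G,\delta,\nu)\ge k\}$, with
$\sup\emptyset=0$. The functions $\nu_k^\Fol$ and $\nu_k^{\Fol'}$ are monotone, and
by the proposition they agree wherever both are continuous. So, for all but countably
many $\delta$, they agree for every $k$. For such $\delta$, the separation numbers of
$\Fol$ and $\Fol'$ coincide unless $\nu$ is one of the values $\nu_k^\Fol(\delta)$.
\end{remark}

\section{Regular model sets}\label{sec:model}

\subsection{Cut and project schemes and the hull}

Let $G$ and $H$ be locally compact second countable abelian groups with Haar measures
$m_G$ and $m_H$. As in \cite{FGJK}, they carry invariant metrics with relatively
compact balls \cite{Str}. We write $B_G(r)$ and $B_H(r)$ for the open balls around
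$0$. A \emph{cut and project scheme} $(G,H,\cL)$ is given by a uniform lattice
$\cL\ssq G\times H$ which projects injectively to $G$ and densely to $H$. Thus
$\cL=\{(l,l^*)\mid l\in L\}$ for a subgroup $L\ssq G$. For $V\ssq H$, put
\[
 \oplam(V)=\{l\in L\mid l^*\in V\}.
\]
A \emph{window} is a non-empty compact set $W=\overline{\inte W}\ssq H$. It is
\emph{regular} if $m_H(\partial W)=0$, and \emph{irredundant} if $W+h=W$ only for
$h=0$. The \emph{model set} $\Lambda=\oplam(W)$ is a Delone set; in particular, all
its translates meet a fixed ball $A=B_G(R)$.

The distance $d(\Gamma,\Gamma')$ of two Delone sets is the minimum of $1/\sqrt2$ and
\[
 \inf\{\eps>0\mid\Gamma-g\text{ and }\Gamma'\text{ agree on }B_G(1/\eps)
 \text{ for some }g\in B_G(\eps)\}.
\]
The \emph{hull} $\Omega$ is the closure of the set of translates of $\Lambda$. It is
compact \cite{Sch}, and $t\in G$ acts on it by $\Gamma\mapsto\Gamma-t$.

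For compact $Y\ssq H$, let $M(Y,\eps)$ be the largest size of a subset of $Y$ with
mutual distances at least $\eps$. The upper box dimensions are
\[
 \udim(Y)=\varlimsup_{\eps\to0}\frac{\log M(Y,\eps)}{-\log\eps},\qquad
 \udim(H)=\varlimsup_{\eps\to0}\frac{\log m_H(B_H(\eps))}{\log\eps},
\]
with $\udim(\emptyset)=0$. Packing disjoint balls gives
$M(Y,\eps)\,m_H(B_H(\eps/2))\le m_H(Y+B_H(1))$ for $\eps\le1$, so
$\udim(Y)\le\udim(H)$.

Our first lemma is the elementary part of the torus parametrization \cite{Sch,BLM}.
Moving a point of each set to the origin is also the approach of \cite{BGG}.

\begin{lemma}\label{lem:hull}
For each $\Gamma\in\Omega$ there are $a\in A$ and $w\in W$ with
\[
 \oplam(\inte W-w)\ssq\Gamma-a\ssq\oplam(W-w).
\]
\end{lemma}
\begin{proof}
On any given ball, $\Gamma$ agrees with a translate of $\Lambda$. So we can pick
$a\in\Gamma\cap A$, and then $g_n\in G$ such that $\Gamma-a$ and $\Lambda-g_n$ agree
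on $B_G(n)$. As $0\in\Gamma-a$, we have $g_n\in\Lambda$. Hence $g_n^*\in W$ and
$\Lambda-g_n=\oplam(W-g_n^*)$. Pass to a subsequence with $g_n^*\to w\in W$. Now
$\Gamma-a$ consists of those $l\in L$ with $l^*+g_n^*\in W$ for all large $n$. This
condition follows from $l^*+w\in\inte W$ and implies $l^*+w\in W$.
\end{proof}

The second lemma is a form of the upper density estimate
\cite[Proposition~3.4]{HR}. We prove it directly, for all F{\o}lner sequences. The
use of thin strips which cover $G\times H$ modulo $\cL$ goes back to Meyer and
Schlottmann; see \cite{HR} for the history.

\begin{lemma}\label{lem:count}
There is $c>0$ such that, for every F{\o}lner sequence $\Fol$ and all compact
$B\ssq G$ and $V\ssq H$,
\[
 \ad_\Fol(\oplam(V)+B)\le c\,m_G(B)\,m_H(V).
\]
\end{lemma}
\begin{proof}
Let $P$ be a relatively compact fundamental domain of $\cL$, of measure $1/c$, and
let $U=B_H(\eta)$. Since $\cL$ projects densely to $H$, the open sets
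$\cL+(B_G(r)\times U)$ increase to $G\times H$ as $r\to\infty$. One of them contains
$\overline P$. So $\cL+(K\times U)=G\times H$ for some compact $K\ssq G$.

Let $F\ssq G$ be compact. Every $z\in G\times H$ is congruent modulo $\cL$ to a point
of $K\times U$, and translating by this point shows that
\[
 \#\big(\cL\cap(F\times V)\big)\le\#\big((\cL+z)\cap((F+K)\times(V+U))\big).
\]
The translates of $P$ by $\cL$ tile $G\times H$, so integrating over $z\in P$ gives
\[
 \#(\oplam(V)\cap F)\le c\,m_G(F+K)\,m_H(V+U).
\]
Only points $l\in F_n-B$ have $(l+B)\cap F_n\ne\emptyset$. Therefore
\[
 m_G\big((\oplam(V)+B)\cap F_n\big)\le c\,m_G(B)\,m_G(F_n-B+K)\,m_H(V+U).
\]
Divide by $m_G(F_n)$, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Since $m_H(W\triangle(W+h))$ is bounded, it is at most $C|h|^\alpha$ for some
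$C>0$ and all $h\in H$. Fix $\delta>0$ and put $B=\overline{B_G(2/\delta)}$. To each
element of $\Omega$, assign parameters as in Lemma~\ref{lem:hull}.

Suppose $\Gamma$ and $\Gamma'$ have parameters $(a,w)$ and $(a',w')$ with
$|a-a'|<\delta/2$. The sets $\Gamma-a$ and $\Gamma'-a'$ can differ only at points of
$\oplam(V)$, where
\[
 V=\big((W-w)\cup(W-w')\big)\setminus\big((\inte W-w)\cap(\inte W-w')\big).
\]
This set is compact, and $m_H(V)=m_H(W\triangle(W+w-w'))$ because $W$ is regular. If
$t\notin\oplam(V)+B+a'$, then $\Gamma-t-(a-a')$ and $\Gamma'-t$ agree on $B$, so
$d(\Gamma-t,\Gamma'-t)\le\delta/2$. Lemma~\ref{lem:count} now gives
\begin{equation}\label{eq:key}
 \ad_\Fol(\Delta(\delta,\Gamma,\Gamma'))\le c\,m_G(B)\,m_H(V)
 \le C_\delta|w-w'|^\alpha,\qquad C_\delta=c\,C\,m_G(B).
\end{equation}
Cover $A$ by $N_\delta$ sets of diameter less than $\delta/2$. Consider those
elements of a $(\delta,\nu)$-separated set whose parameters $a$ lie in the same
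member of this cover. By \eqref{eq:key}, their parameters $w$ are at mutual distance
at least $(\nu/C_\delta)^{1/\alpha}$. Hence
\[
 \Sep_\Fol(\Omega,G,\delta,\nu)\le N_\delta\cdot M\big(W,(\nu/C_\delta)^{1/\alpha}\big),
\]
and so $\oac_\Fol(\Omega,G)\le\udim(W)/\alpha\le\udim(H)/\alpha$.

(ii) Let $\eps=|h|>0$ be small and $x\in W\triangle(W+h)$. Exactly one of $x$ and
$x-h$ lies in $W$, so the connected set $x+B_H(2\eps)$ meets $\partial W$. As
$M(\partial W,\eps)$ balls of radius $\eps$ cover $\partial W$, we get
\[
 m_H(W\triangle(W+h))\le M(\partial W,\eps)\,m_H(B_H(3\eps))
 \le\eps^{\,\udim(H)-\udim(\partial W)-o(1)} .
\]
The last step uses that $\udim(H)$ is a limit. Thus (i) applies to every positive
$\alpha<\udim(H)-\udim(\partial W)$, which proves \eqref{eq:printed}.
\end{proof}

\begin{remark}\label{rem:scope}
\mbox{}
\begin{itemize}
\item[(a)] The proof of \eqref{eq:printed} in \cite{FGJK} uses two geometric
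assertions for arbitrary $H$. The first is that $m_H(W\triangle(W+h))$ is at most the
measure of the closed $|h|$-neighbourhood of $\partial W$. The second is Minkowski's
formula, by which this measure is at most $|h|^{\udim(H)-\udim(\partial W)-o(1)}$.
Whenever both hold, Theorem~\ref{thm:C}(i) gives \eqref{eq:printed}.
\item[(b)] Let $\partial_\eps W$ be the set of points whose open $\eps$-ball meets
both $W$ and its complement. We always have $W\triangle(W+h)\ssq\partial_{2|h|}W$. So
Theorem~\ref{thm:C}(i) shows that \eqref{eq:printed} holds for \emph{every} $H$ with
$\udim(H)<\infty$, provided the dimension of the boundary is read as
\[
 \udim(H)-\varliminf_{\eps\to0}\frac{\log m_H(\partial_\eps W)}{\log\eps}
\]
and the denominator is positive.
\end{itemize}
\end{remark}

\subsection{Why a correction is needed}\label{sec:counter}

The following phenomenon is due to Drewlo \cite[Proposition~6.4]{Dre}. We include an
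explicit example in the $2$-adic integers $\Z_2$ to keep the note self-contained.

\begin{proposition}
Let $G=\Z$ and $H=\Z_2$, with their usual metrics, and let
$\cL=\{(n,n)\mid n\in\Z\}$. There is a regular irredundant window for which the
right-hand side of \eqref{eq:printed} is $1$, while $\oac_\Fol(\Omega,\Z)=\infty$ for
every $\Fol$.
\end{proposition}
\begin{proof}
For $k\ge1$, let $S_k=2^k+2^{k+1}\Z_2$. For $h\in S_k$, let
$u(h)\in\mathbb F_2^{k^2}$ be the block of the $k^2$ binary digits after position
$k$, and let $v(h)$ be the next block of the same length. Put
\[
 W=\{0\}\cup\bigcup_{k\ge1}\{h\in S_k\mid\langle u(h),v(h)\rangle=1\}.
\]
Each $W\cap S_k$ is a non-empty proper clopen subset of $S_k$, and the sets $S_k$
shrink to $0$. So $W$ is a window with $\partial W=\{0\}$, and hence regular and
irredundant. We have $\udim(H)=1$ and $\udim(\partial W)=0$.

Fix $k$ and consider the translates $\Lambda-2^{k+1+k^2}j$ for $0\le j<2^{k^2}$.
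Adding $2^{k+1+k^2}j$ to an integer $t\in S_k$ preserves $S_k$ and $u(t)$. It turns
$v(t)$ into a block which depends only on $v(t)$ and $j$, and different $j$ give
different blocks. Two different vectors have different inner products with exactly
half of all $u$. So any two of our translates differ on a periodic set of density
$2^{-k-2}$. If $t$ belongs to exactly one of $\Gamma$ and $\Gamma'$, then
$d(\Gamma-t,\Gamma'-t)=1/\sqrt2$. Consequently,
$\Sep_\Fol(\Omega,\Z,1/2,2^{-k-2})\ge2^{k^2}$ for all $k$.
\end{proof}

Minkowski's formula holds in this example. It is the first assertion in
Remark~\ref{rem:scope}(a) that fails: in a disconnected group, a small translation
can move a point out of $W$ even when that point is comparatively far from
$\partial W$.

\end{document}
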